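# Local Lax Pairs for Lattice Systems: Classification, Symmetries and Equivalence.

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper classifies the local lattice systems whose $L$-operator is a general monic $q\times q$ matrix polynomial with prescribed Smith form. The size, degree and Smith form of $L$ are arbitrary, and nothing is assumed about the poles of the second Lax matrix. The systems of interaction range at most $s$ form a space of dimension $q^2-1+sm$, where $m$ is the degree of the last invariant factor of $L$. Every local symmetry of a nontrivial system of this type is again of this type. Two nontrivial systems are related by a transformation of Miura or Bäcklund type exactly when their data agree up to a Möbius transformation and duality.

PACS 02.30.Ik

## I. Introduction.

Many integrable lattice systems, among them the Toda$^1$ and Ablowitz–Ladik$^2$ lattices and the lattice Heisenberg model,$^3$ arise from a linear system
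$$\Psi_+=L\Psi,\qquad \frac{d}{dt}\Psi=V\Psi. \tag{1}$$
Here $L$ and $V$ are $q\times q$ matrices, rational in a parameter $\lambda$. Local equations come from the values of $\lambda$ at which $L$ degenerates.$^{3,4}$ Ward$^5$ made this systematic for $q=2$, with $L$ a polynomial of degree $p$ and $V$ having simple poles at the zeros of $\det L$. He proposed a classification by $q$, $p$ and the pole order $r$. He also identified an obstacle, arguing that no useful notion of equivalence can admit substitutions such as $\varphi\mapsto\varphi_+-\varphi$. The present paper carries out the classification for unreduced $L$-operators, and solves the equivalence problem with such substitutions admitted.

We take the leading coefficient of $L$ to be the identity. A *local function* is a complex rational function of the variables at finitely many sites, with no explicit dependence on $n$ or $t$. These functions form a field $F$, on which the shift acts as an automorphism $S$. Write $f_n=S^nf$, $f_\pm=f_{\pm1}$ and $\Delta f=f_+-f$.

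A *flow* is a derivation $K=d/dt$ of $F$ commuting with $S$. It has *range* at most $s$ if $KL$ depends only on the sites $-s,\dots,s$. It is a *Lax flow* if
$$KL=V_+L-LV \tag{2}$$
for some matrix $V$ over $F(\lambda)$. A *symmetry* of $K$ is any flow commuting with it.

There are three results. Theorem 1 (section V) lists all Lax flows with their exact ranges. Theorem 2 (section VII) shows that a single nontrivial Lax flow has no symmetries outside this list. Theorem 3 (section VIII) gives a complete set of invariants for equivalence.

The construction of local flows by formal diagonalization is known: see Habibullin and Yangubaeva,$^6$ Habibullin and Poptsova,$^7$ and Mikhailov.$^8$ Section III is a version of it which keeps track of the range. For scalar difference operators, Carpentier$^9$ has determined which supports admit infinitely many Lax flows. Igonin$^{10}$ gives necessary conditions for two Lax pairs of one lattice equation to be gauge equivalent. For scalar partial differential equations, Igonin and Manno$^{11}$ use algebraic curves to obstruct Bäcklund transformations. As far as we know, the completeness and exact count in Theorem 1, and Theorems 2 and 3, are new.

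## II. The Phase Space.

Fix distinct numbers $\lambda_1,\dots,\lambda_N$, with $N\ge1$. To each $\lambda_\alpha$ attach integers $0=e_1<\dots<e_b$, where $b\ge2$, and positive integers $q_1,\dots,q_b$ with sum $q$. The index $\alpha$ will usually be suppressed. Put
$$z=\lambda-\lambda_\alpha,\qquad g_i=e_{i+1}-e_i,\qquad Z=\operatorname{diag}(z^{e_1}I_{q_1},\dots,z^{e_b}I_{q_b}),$$
and suppose that $\sum_\alpha\sum_iq_ie_i=pq$. A matrix is *regular* if it is a power series in $z$, and is a *unit* if its inverse is also regular. The regular matrices form an algebra $\mathfrak o$.

The phase space $\mathcal M$ at each site consists of all polynomials $L=\lambda^pI+\ell\lambda^{p-1}+\cdots$ which have, at each $\lambda_\alpha$, the Smith form
$$L=AZB,\qquad A,\ B\ \text{units}. \tag{3}$$
Thus $\det L$ is a fixed polynomial with no other zeros. The last invariant factor of $L$ is $\mu=\prod_\alpha z^{e_b}$, and we set $m=\deg\mu$. The set $\mathcal M$ is non-empty, since any $q$ invariant factors of total degree $pq$ are realized by a monic matrix polynomial of degree $p$.$^{12}$ These sets also occur as symplectic leaves of the Sklyanin bracket.$^{13}$

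The module spanned by the rows of $L$ is determined by the local modules $\mathbb C[[z]]^qZB$. These range over a product of homogeneous spaces of the connected groups $GL_q(\mathbb C[z]/z^{e_b})$, of total dimension
$$d=\sum_\alpha\sum_{i>j}q_iq_j(e_i-e_j).$$
A module comes from a monic $L$, which is then unique, exactly when it is complementary to the rows of degree less than $p$. This is an open condition. So $\mathcal M$ is smooth and irreducible of dimension $d$.

If $\delta L$ is tangent to $\mathcal M$, then $Y=L^{-1}\delta L$ vanishes at infinity, has poles only at the $\lambda_\alpha$, and satisfies
$$Y\in\mathfrak o+L^{-1}\mathfrak oL \tag{4}$$
there. Such a $Y$ is determined by its polar parts, and the polar parts allowed by (4) form a space of dimension $d$. So these conditions characterize tangent vectors. The same holds for $\delta L\,L^{-1}$, with $\mathfrak o+L\mathfrak oL^{-1}$ in place of (4).

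Two elementary facts will be used repeatedly.

**(A)** *Let $\lambda_0$ be finite and different from the $\lambda_\alpha$. As $L$ ranges over $\mathcal M$, the values of $L(\lambda_0)$, together with $I$, span all matrices. The same is true of $\ell$, and of $(\partial_\lambda L\,L^{-1})(\lambda_0)$.*

Since $\mathcal M$ is invariant under constant conjugation, it is enough to show that none of the three is always scalar. By (3) and (4) there is a tangent vector with $Y=\nu/(\lambda-\lambda_1)$, where $\nu\ne0$ is nilpotent. Now
$$\delta L=LY,\qquad \delta\ell=\nu,\qquad \delta(L^{-1}\partial_\lambda L)=\partial_\lambda Y+[L^{-1}\partial_\lambda L,Y].$$
If any of the three were always scalar, the corresponding formula would make $\nu$ scalar.

**(B)** *Let $x$ be a finite list of local functions, or a point of a projective space over $F$. If $x_+$ is a rational function of $x$ and $L$, and $x$ is a rational function of $x_+$ and $L$, then $x$ is constant.*

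Otherwise $x$ depends on a first site and a last site. The first hypothesis forces the last site to be $-1$. The second forces the first site to be $0$, which is a contradiction.

## III. Splitting $L(\lambda)$ at a Zero of its Determinant.

Work at one point $\lambda_\alpha$ over $F[[z]]$, with $A$ and $B$ depending on site $0$ only. Fix $i<b$, and write $Z=\operatorname{diag}(Z',Z'')$, where $Z'$ contains the first $i$ blocks.

At $z=0$, the span of the first $i$ block columns of $A$ is determined by $L$. Indeed, it consists of the values of those regular vectors $v$ for which $z^{e_i}L^{-1}v$ is regular. Similarly, the span of the last $b-i$ block columns of $B^{-1}$ is determined by $L$. Constant conjugation moves these subspaces arbitrarily. Hence the first subspace for $L_-$ is generically complementary to the second subspace for $L$.

Call a direct summand of $F[[z]]^q$ *admissible* if it is spanned by the columns of $B^{-1}\binom IX$, with $X$ regular. We have
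$$LB^{-1}\binom IX=A\binom{I}{Z''XZ'^{-1}}Z',$$
and $Z''XZ'^{-1}$ is divisible by $z^{g_i}$. Discard the final factor $Z'$ and apply $S^{-1}$. By the complementarity just noted, the resulting summand is again admissible.

This map on admissible summands improves congruences by a factor $z^{g_i}$, so it has a unique fixed point $U_i$. By induction on $s$, the reduction of $U_i$ modulo $z^{sg_i}$ depends only on the sites $-s,\dots,-1$.

The same argument for $L^{-1}$ gives a complementary summand $W_i$, whose reduction modulo $z^{sg_i}$ depends only on the sites $0,\dots,s-1$. The construction shows that
$$L^{-1}(U_i)_+\subset z^{-e_i}U_i,\qquad LW_i\subset z^{e_{i+1}}(W_i)_+.$$
Starting all the iterations at $X=0$, one sees that the $U_i$ increase with $i$ and the $W_i$ decrease.

Put $U_b=W_0=F[[z]]^q$. Then $F[[z]]^q$ is the direct sum of the summands $U_i\cap W_{i-1}$, and $z^{-e_i}L$ maps the $i$th of them isomorphically onto its shift. Choosing bases gives a unit $T$ with
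$$T_+^{-1}LT=ZD,\qquad D=\operatorname{diag}(D_1,\dots,D_b)\ \text{a unit}. \tag{5}$$
Let $\Pi_i$ be the projector onto $U_i$ along $W_i$. We have shown that *$\Pi_i$ modulo $z^{sg_i}$ depends only on the sites $-s,\dots,s-1$.*

Comparison of orders in $z$ gives one further fact.

**(C)** *If $z^eX_+D'=z^{e'}D''X$, where $D',D''$ are units and $e\neq e'$, then the Laurent series $X$ is zero.*

In particular, the splitting in (5) is unique. This remains so if the field $F$ is enlarged.

## IV. Variations of $L(\lambda)$.

This section describes vector fields on the lattice phase space in terms of $\lambda$. For use in section VIII we allow finitely many nonlocal variables, as in the theory of coverings.$^{14}$

A *cover* is a finitely generated field extension $\tilde F$ of $F$, together with an extension of $S$ to an automorphism of $\tilde F$. If a flow $K$ is given, it is also required to extend, still commuting with $S$. Shifts and derivations act on functions of $\lambda$ through their coefficients.

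Let $\hat{\mathcal X}$ be the $\tilde F$-space of $\mathbb C$-derivations $\xi$ of $\tilde F$ such that, for each $f$, $\xi f_n=0$ for all large $n$. It has subspaces $\mathcal X\subset\mathcal X_0$, defined as follows. An element lies in $\mathcal X_0$ if $\xi L_n=0$ for large $|n|$. It lies in $\mathcal X$ if, for each $f\in\tilde F$, $\xi f_n=0$ for large $|n|$. When $\tilde F=F$, the two subspaces coincide.

**(i)** *An element of $\hat{\mathcal X}$ is determined by the tangent vectors $\xi L_n$, which are arbitrary provided that they vanish for large $n$. If they vanish for $n\ge n_0$, then $\xi f_n=0$ for $n\ge n_0+c$, where $c$ depends only on $f$. The codimension of $\mathcal X$ in $\mathcal X_0$ is finite.*

Write $\tilde F=F(y)$, where the finite set $y$ contains a transcendence basis $y'$. Choose $c$ so that, over the functions of the sites $-c,\dots,c$, the $y_\pm$ are rational in $y$ and $y$ is algebraic over $y'$. For $n\ge n_0+c$, the conditions $\xi y'_n=0$, $\xi y_n=0$ and $\xi y_{n+1}=0$ are then equivalent. Since $y'_n$ is a transcendence basis, exactly one extension of $\xi$ from $F$ satisfies them. This proves the first two assertions.

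If only finitely many $\xi L_n$ are non-zero, the same construction can be made at the left end. The two extensions differ by a derivation of $\tilde F$ over $F$, and such derivations form a finite-dimensional space. This proves the third assertion.

Now define $\Psi(0)=I$, $\Psi(n+1)=L_n\Psi(n)$, and for $\xi\in\mathcal X_0$ put
$$\theta(\xi)=\sum_n\Psi(n+1)^{-1}(\xi L_n)\Psi(n). \tag{6}$$
This is the usual expression for the variation of the monodromy; closely related quantities are used in reference 10. If $\Omega(n)=L_{n-1}\cdots L_{-n}$, then for large $n$
$$\xi\Omega(n)=\Psi(n)\,\theta(\xi)\,\Psi(-n)^{-1}. \tag{7}$$
Let $\mathfrak g$ be the Lie algebra of trace-free matrices over $\tilde F(\lambda)$. Under $\theta$, the operation $\hat S\xi=S\xi S^{-1}$ corresponds to
$$\hat SX=L^{-1}X_+L,\qquad X\in\mathfrak g. \tag{8}$$

By the *blocks* of $X$ at $\lambda_\alpha$ we mean those of $T^{-1}XT$. Label the lower blocks by $\beta=(\alpha,i,j)$ with $i>j$, and set $g_\beta=e_i-e_j$. The block $\pi_\beta X$ lies in the space $H_\beta$ of $q_i\times q_j$ matrices over $\tilde F((z))$. An element of $H_\beta$ with leading power $z^k$ is assigned the *degree* $-k/g_\beta$. In $H=\bigoplus H_\beta$, the degree is the maximum over the components.

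Finally, put $\Theta(n)=T_n^{-1}\Psi(n)T$. By (5), this is $Z^n$ times a block-diagonal unit. So conjugation by $\Theta(n)$ lowers degrees by exactly $n$.

**(ii)** *The map $\theta$ is a bijection from $\mathcal X_0$ onto the space $\mathcal N$ of those $X\in\mathfrak g$ which vanish at infinity, have poles only at the $\lambda_\alpha$, and have regular diagonal blocks. The lower blocks of (6) give a bijection $\hat{\mathcal X}\to H$, under which $\xi$ has degree at most $n$ exactly when $\xi L_k=0$ for all $k\ge n$.*

By (4), the matrix $T_n^{-1}L_n^{-1}(\xi L_n)T_n$ has poles only in its lower blocks. They have order at most $g_\beta$, and their coefficients are linear coordinates on the tangent space at site $n$. So the $n$th term of (6) has degree at most $n+1$, and its terms of degree greater than $n$ can be prescribed in exactly one way. This triangular structure proves the second assertion.

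It also shows that the sites $n\ge0$ contribute poles to lower blocks only, and produce each set of such polar parts exactly once. Using $(\xi L_n)L_n^{-1}$ instead, one finds that the sites $n<0$ do the same for the upper blocks. An element of $\mathcal N$ is determined by its polar parts, so the first assertion follows.

We identify $\hat{\mathcal X}$ with $H$, and write $\pi_\beta\xi$ for the components of $\xi$. In particular, $\lambda$ acts on $\hat{\mathcal X}$ by multiplication. The condition $\lambda X\in\mathcal N$ has finite codimension in the infinite-dimensional space $\mathcal N$. So by (i), *there is a non-zero $\xi$ such that both $\xi$ and $\lambda\xi$ lie in $\mathcal X$*, with $\theta(\lambda\xi)=\lambda\theta(\xi)$.

**(iii)** *The set $\theta(\mathcal X)$ spans $\mathfrak g$ over $\tilde F(\lambda)$. The only $\hat S$-stable subspaces of $\mathfrak g$ are $0$ and $\mathfrak g$, and the only linear maps commuting with $\hat S$ are scalars. Each $\pi_\beta$ is injective on $\mathfrak g$.*

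Let $\mathcal Y$ be an $\hat S$-stable subspace, and let $\xi\in\mathcal X$. Conjugation by $\Omega(n)$ carries $\mathcal Y_{-n}$ onto $\mathcal Y_n$, and for large $n$ the derivation $\xi$ annihilates a basis of each. Applying $\xi$ and using (7), we get
$$[\theta(\xi),\mathcal Y]\subset\mathcal Y. \tag{9}$$
The same argument applied to a graph shows that a linear map commuting with $\hat S$ commutes with $\operatorname{ad}\theta(\xi)$.

Let $\mathfrak h$ be the span of $\theta(\mathcal X)$, and let $Y$ lie in its orthogonal complement $\mathfrak h^\perp$ for the trace form. By (i), the functions $\operatorname{tr}(YX)$ with $X\in\mathcal N$ form a finite-dimensional $\tilde F$-space, so their pole orders are bounded. The off-diagonal polar parts of $X$ are arbitrary, and so $Y$ must be block-diagonal at $\lambda_1$.

After extending scalars to $\tilde F((z))$, it follows that $\mathfrak h$ contains every off-diagonal matrix $x$. By (9) for $\mathcal Y=\mathfrak h^\perp$, the off-diagonal matrix $[x,Y]$ is also block-diagonal, and therefore vanishes. The matrices $x$ generate $\mathfrak{sl}_q$, so $Y=0$.

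Thus $\mathfrak h=\mathfrak g$. By (9), stable subspaces are ideals, and maps commuting with $\hat S$ commute with $\operatorname{ad}\mathfrak g$. Finally, the kernel of $\pi_\beta$ is a proper stable subspace. This proves (iii).

Let $\vartheta(\xi)$ be the collection of the block-diagonal parts of $\theta(\xi)$ at all the $\lambda_\alpha$. It lies in the space $\mathfrak l$ of $N$-tuples of regular, trace-free, block-diagonal matrices. We give $\mathfrak l$ the $z$-adic topology.

**(iv)** *The set $\vartheta(\mathcal X_0)$ is dense in $\mathfrak l$. The closure of $\vartheta(\mathcal X)$ contains $z^k\mathfrak l$ for some $k$.*

Consider all $X\in\mathfrak g$ which vanish at infinity and have poles only at the $\lambda_\alpha$. It suffices for density to show that their block-diagonal parts, poles included, can be prescribed modulo any $z^k$. If not, there are trace-free Laurent series $Y_\alpha$, block-diagonal and not all zero, such that $\sum_\alpha\operatorname{res}\operatorname{tr}(Y_\alpha X)=0$ for all these $X$.

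Let $Y\in\mathfrak g$ be the sum of the polar parts of the $Y_\alpha$. The residue theorem gives $\sum_\alpha\operatorname{res}\operatorname{tr}((Y_\alpha-Y)X)=0$. Here $Y_\alpha-Y$ is regular, while the polar parts of $X$ are arbitrary. So $Y_\alpha=Y$ for each $\alpha$. Then $\pi_\beta Y=0$, and (iii) gives $Y=0$, a contradiction.

By density and (i), the continuous linear functionals which vanish on $\vartheta(\mathcal X)$ form a finite-dimensional space. They therefore all vanish on some $z^k\mathfrak l$, which proves the second assertion.

We shall also need the counterpart of (7) for the block-diagonal matrix $\tilde\Omega(n)=T_n^{-1}\Omega(n)T_{-n}$. It is
$$\xi\tilde\Omega(n)=\Theta(n)\,\vartheta^{(n)}\,\Theta(-n)^{-1},\qquad \vartheta^{(n)}\to\vartheta(\xi)\quad\text{as }n\to\infty. \tag{10}$$
To obtain this, differentiate the product and take diagonal blocks. The terms involving $\xi T_{\pm n}$ tend to zero, because each coefficient of $T$ is local, and conjugation by $\Theta(\pm n)$ preserves the orders of diagonal blocks.

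## V. All the Local Lax Pairs.

Take $\tilde F=F$, and suppose that (2) holds. Since $\det L$ is fixed, $\Delta\operatorname{tr}V=0$. So we may subtract a scalar and take $V$ to be trace-free.

First consider poles away from the $\lambda_\alpha$. By (2), the part of the monic denominator of $V$ which is prime to $\det L$ is invariant under $S$. So any such pole is at a constant $\lambda_0$. Its leading coefficient $x$ satisfies $x_+L(\lambda_0)=L(\lambda_0)x$. Hence $x$ is constant by (B), and zero by (A).

At infinity write $V=C\lambda^r+x\lambda^{r-1}+\cdots$ with $r\ge0$. Then (2) gives $\Delta C=0$. If $r\ge1$, it also gives $\Delta x+[C,\ell]=0$, and (B) and (A) force $C=0$. So $V(\infty)$ is a constant matrix $C$.

At $\lambda_\alpha$, put $\tilde V=T^{-1}VT-T^{-1}KT$. Then (2) holds for $ZD$ and $\tilde V$. By (C), $\tilde V$ is block-diagonal, and so
$$KD=\tilde V_+D-D\tilde V.$$
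If $\tilde V$ has a pole with leading coefficient $x$, then $x_+D=Dx$ at $z=0$. So $x_n\tilde\Omega(n)=\tilde\Omega(n)x_{-n}$ to leading order in each block. Applying $\xi\in\mathcal X$ and using (10), we find that $x$ commutes with $\vartheta(\xi)$ at $z=0$. By (iv), $x$ is scalar in each block. Then $x_+=x$, so $x$ is constant.

Subtracting this term and repeating, we see that the polar part of $\tilde V$ is a constant scalar function in each block. Hence, up to a multiple of $I$,
$$V=C+\sum_\alpha\operatorname{pol}_\alpha\Big(\sum_{i<b}f_{\alpha i}\,\Pi_{\alpha i}\Big),\qquad C\in\mathfrak{sl}_q(\mathbb C),\quad f_{\alpha i}\in z^{-1}\mathbb C[z^{-1}], \tag{11}$$
where $\operatorname{pol}_\alpha$ denotes the polar part at $\lambda_\alpha$.

Conversely, let $V$ be given by (11). Since $(\Pi_i)_+L=L\Pi_i$, the matrix $L^{-1}V_+L-V$ satisfies (4). It vanishes at infinity and has no other poles. So (2) defines a flow.

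If each $f_{\alpha i}$ has a pole of order at most $sg_{\alpha i}$, then by section III the range is at most $s$. For the converse we compute the linearized flow $\hat K\xi=[K,\xi]$; the computation is valid in any cover. From (7) and $K\Psi(n)=V_n\Psi(n)-\Psi(n)V$ one gets
$$\theta(\hat K\xi)=K\theta(\xi)-[V,\theta(\xi)]. \tag{12}$$
By continuity in the degree, $\hat K$ acts on $H_\beta$, for $\beta=(\alpha,i,j)$, as
$$\hat KX=\omega_\beta X+KX-v_iX+Xv_j,\qquad \omega_\beta=f_j+\dots+f_{i-1}, \tag{13}$$
where the $v_i$ are the regular parts of the diagonal blocks of $\tilde V$.

Call $\beta$ *active* if $\omega_\beta\ne0$. Let $r_\beta$ be the pole order of $\omega_\beta$, taken to be zero if $\beta$ is inactive, and put $\sigma_\beta=r_\beta/g_\beta$. On an active block, $\hat K$ is bijective and raises degrees by exactly $\sigma_\beta$. On an inactive block it does not raise degrees.

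If $K$ has range at most $s$, then by (ii) $\hat K$ maps elements of degree $0$ to elements of degree at most $s$. Taking $\beta=(\alpha,i+1,i)$ shows that the pole order of $f_{\alpha i}$ is at most $sg_{\alpha i}$. In particular, $K=0$ implies that all the $f_{\alpha i}$ vanish, and then $C=0$ by (A).

Lastly, the commutator of two Lax flows $K$ and $K'$ has the matrix $KV'-K'V+[V',V]$. In the frame $T$, this is the same expression in $\tilde V$ and $\tilde V'$. It is regular, because their polar parts are constant and scalar in each block. So the matrix equals its value $[C',C]$ at infinity. We have proved the following.

**Theorem 1.** *The Lax flows on $\mathcal M$ correspond bijectively, through (11), to the data $(C,f_{\alpha i})$. If $f_{\alpha i}$ has pole order $r_{\alpha i}$, the range is exactly $\max\lceil r_{\alpha i}/g_{\alpha i}\rceil$. So the Lax flows of range at most $s$ form a space of dimension $q^2-1+sm$. The commutator of the flows $(C,f)$ and $(C',f')$ is the flow $([C',C],0)$.*

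The flows with $f=0$ are constant conjugations of $L$. All other Lax flows will be called *nontrivial*; each of them has an active block.

## VI. How the Equation Determines $\lambda$.

Multiplication by $\lambda$ commutes with $\hat S$ and $\hat K$. This is the familiar way in which a Lax pair yields a recursion operator,$^{15}$ and operators of this kind are the formal symmetries of the symmetry approach.$^{16}$ We now show that on an active block every such operator is a function of $\lambda$.

Work in any cover, and let $\mathbf k\subset\tilde F$ be the field of elements fixed by $S$ and annihilated by $K$. Let $\mathcal R$ be an $\tilde F$-linear operator on $H$ which commutes with $\hat S$ and $\hat K$. Assume that it is *bounded*, meaning that it raises degrees by at most a fixed amount $w_0$. Fix an active block $\beta$, and let $R:H_\gamma\to H_\beta$ be a component of $\mathcal R$.

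Suppose that $RX\ne0$. From $\hat K^nRX=R\hat K^nX$ we get
$$\deg RX+n\sigma_\beta\le\deg X+n\sigma_\gamma+w_0.$$
Letting $n\to\infty$ gives $\sigma_\gamma\ge\sigma_\beta$, so $\gamma$ is active. We may then let $n\to-\infty$, and conclude that $\sigma_\gamma=\sigma_\beta$. So we assume this equality from now on.

Write $R(z^lx)=\sum_kz^kR^{kl}x$, and give $R^{kl}$ the weight $l/g_\gamma-k/g_\beta$. The weights lie in a discrete set, and entries of weight greater than $w_0$ vanish. We claim that, *for each $w$, the entries of weight at least $w$ lie in a single field finitely generated over $\mathbb C$.*

Let $c_\beta$ and $c_\gamma$ be the leading coefficients of $\omega_\beta$ and $\omega_\gamma$. They are non-zero complex numbers. In the combination
$$c_\beta R^{k+r_\beta,\,l}-c_\gamma R^{k,\,l-r_\gamma}$$
both entries have the same weight, say $w$. By (13), the equation $\hat KR=R\hat K$ expresses this combination through entries of greater weight, their $K$-derivatives, and a finite set of coefficients of the $v_i$ which depends only on $w$. The pairs $(k,l)$ of weight $w$ fall into finitely many classes under translation by $(r_\beta,r_\gamma)$. Also, $K$ maps a finitely generated field into a finitely generated field. The claim therefore follows by descending induction on $w$.

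Let $R_n$ be the operator obtained by shifting all the entries of $R$, and let $\xi\in\mathcal X$. By the claim, the greatest weight occurring in $\xi R_{\pm n}$ tends to $-\infty$. Since $R$ commutes with $\hat S$,
$$R_n=\operatorname{Ad}\Theta(n)\,R\,\operatorname{Ad}\Theta(n)^{-1},\qquad\text{and so}\qquad R_n\operatorname{Ad}\tilde\Omega(n)=\operatorname{Ad}\tilde\Omega(n)\,R_{-n}.$$
Applying $\xi$ to the second equation and using (10) gives
$$[R,\operatorname{ad}\vartheta^{(n)}]=\operatorname{Ad}\Theta(-n)^{-1}(\xi R_{-n})\operatorname{Ad}\Theta(-n)-\operatorname{Ad}\Theta(n)^{-1}(\xi R_n)\operatorname{Ad}\Theta(n).$$
The conjugations do not change the greatest weight, so the right-hand side tends to zero. Hence $R$ commutes with $\operatorname{ad}\vartheta(\xi)$. By (iv) and boundedness, it commutes with $\operatorname{ad}Y$ for every $Y\in z^k\mathfrak l$, for some $k$.

If $\gamma\ne\beta$, there is such a $Y$, scalar in each block, which acts as $z^k$ on $H_\beta$ and as zero on $H_\gamma$. So $R=0$. If $\gamma=\beta$, then $R$ commutes with $z^k$ and $z^{k+1}$, hence with $z$. It also commutes with all left and right matrix multiplications, so it is a scalar. Commutation with $\hat S$ and $\hat K$ puts the coefficients of this scalar in $\mathbf k$. Thus
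$$\pi_\beta\mathcal R=a\,\pi_\beta,\qquad a\in\mathbf k((z)). \tag{14}$$

There is a simple test for $a$ to be rational.

**(D)** *Let $a\in\mathbf k((z))$. If $\pi_\beta X'=a\,\pi_\beta X$ for some $X,X'\in\mathfrak g$ with $X\neq0$, then $a\in\mathbf k(\lambda)$.*

The matrices $X$ for which such an $X'$ exists form a non-zero $\hat S$-stable subspace. By (iii) this is all of $\mathfrak g$, and the map $X\mapsto X'$ is well defined. The map commutes with $\hat S$, so it is multiplication by an element of $\tilde F(\lambda)$. This element is $a$. It is fixed by $S$ and annihilated by $K$, so it lies in $\mathbf k(\lambda)$.

## VII. All the Symmetries.

Take $\tilde F=F$, so that $\mathbf k=\mathbb C$. Let $G$ be any symmetry of a nontrivial Lax flow $K$, and put $\hat G\xi=[G,\xi]$. Then $[\hat G,\lambda]$ is bounded and $F$-linear, and commutes with $\hat S$ and $\hat K$. By (14),
$$\pi_\beta\hat G(\lambda\xi)=\lambda\,\pi_\beta\hat G\xi+a\,\pi_\beta\xi.$$
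Choose $\xi\neq0$ with $\xi,\lambda\xi\in\mathcal X$. Since $\hat G$ preserves $\mathcal X$, (D) shows that $a\in\mathbb C(\lambda)$.

Put $\tilde G=G+a\,\partial_\lambda$. By induction on the degree, every $P\in F[\lambda]$ satisfies
$$\pi_\beta\hat G(P\xi)=P\,\pi_\beta\hat G\xi+(\tilde GP)\,\pi_\beta\xi.$$
Suppose that $\sum P_k\theta(\xi_k)=0$, with $\xi_k\in\mathcal X$. Then $\sum P_k\xi_k=0$ in $H$. Apply $\pi_\beta\hat G$ to this, use the injectivity of $\pi_\beta$ on $\mathfrak g$, and subtract the result from the $\tilde G$-derivative of the original relation. One obtains
$$\sum P_k\big(\tilde G\theta(\xi_k)-\theta(\hat G\xi_k)\big)=0.$$
Since $\theta(\mathcal X)$ spans $\mathfrak g$, there is therefore an $F(\lambda)$-linear map $\mathcal W$ on $\mathfrak g$ with $\theta(\hat G\xi)=(\tilde G-\mathcal W)\theta(\xi)$.

The operator $\tilde G-\mathcal W$ commutes with $\hat S$, because $\hat G$ does. By (8), this says that
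$$\operatorname{ad}\big((\tilde GL)L^{-1}\big)=\mathcal W_+-\operatorname{Ad}L\;\mathcal W\,\operatorname{Ad}L^{-1}.$$
Apply the conjugation-invariant projection of $\operatorname{End}\mathfrak g$ onto $\operatorname{ad}\mathfrak g$. This gives $W\in\mathfrak g$ such that
$$(GL)L^{-1}+aJ=W_+-LWL^{-1}, \tag{15}$$
where $J$ is the trace-free part of $\partial_\lambda L\,L^{-1}$. It remains to prove that $a=0$.

Let $\lambda_0$ be finite and different from the $\lambda_\alpha$, and read (15) modulo terms regular at $\lambda_0$. By (B), the polar part $\bar W$ of $W$ is constant. So $aJ\equiv\bar W-L\bar WL^{-1}$ for all $L\in\mathcal M$. Since $J$ is covariant under constant conjugation, this remains true when $\bar W$ alone is conjugated. Averaging over $SU(q)$ replaces $\bar W$ by zero, so $aJ$ is regular. By (A), $a$ has no pole at $\lambda_0$.

At infinity the same argument, modulo $O(\lambda^{-1})$, gives $aJ=O(\lambda^{-1})$. The leading term of $J$ is $-\lambda^{-2}$ times the trace-free part of $\ell$. So $a=O(\lambda)$.

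At $\lambda_\alpha$, write (15) in the frame $T$ and take the trace of the first diagonal block. This shows that
$$\tilde G\log\det D_1-\frac{q_1}{q}\,a\,\partial_\lambda\log\det L\ \in\ \Delta F((z)).$$
If $a$ did not vanish at $\lambda_\alpha$, the leading coefficient here would be a non-zero constant. By (B), such a constant is not a difference. So $a$ is a polynomial of degree at most one which vanishes at every $\lambda_\alpha$. If $N\ge2$, then $a=0$.

If $N=1$, take $\lambda_1=0$, so that $a=c\lambda$. In this case $\mathcal M$ carries the scaling flow $EL=pL-\lambda\partial_\lambda L$, and (15) says that $G-cE$ is a Lax flow. By Theorem 1, the flow $c[E,K]=-[G-cE,K]$ has $f=0$.

On the other hand, $E+\lambda\partial_\lambda$ merely rescales $L$, so by uniqueness of the splitting it annihilates the $\Pi_i$. Applying it to (2) shows that $[E,K]$ is the Lax flow with data $\lambda\partial_\lambda f_i$. These are not all zero, so $c=0$. Combining this with Theorem 1, we have the following.

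**Theorem 2.** *Let $K$ be any nontrivial Lax flow, with data $(C,f)$. Its symmetries are exactly the Lax flows $(C',f')$ with $[C,C']=0$.*

## VIII. The Equivalence Problem.

Call two lattice systems *isomorphic* if their fields of local functions are isomorphic over $\mathbb C$, compatibly with $S$ and $K$. This allows any rational change of variables which has finite range in both directions.

Call them *equivalent* if they have isomorphic covers. This allows finitely many potentials and pseudopotentials on either side, as in Miura and Bäcklund transformations. It includes substitutions such as $\varphi\mapsto\Delta^k\varphi$, and it permits explicit dependence on $n$ and $t$.

The *spectral data* of a Lax flow are the points $\lambda_\alpha$, each with its three lists $(q_i)$, $(g_i)$ and $(f_i)$. We regard $f_i$ as a function of $\lambda$ modulo functions regular at $\lambda_\alpha$, so that Möbius transformations act on spectral data.

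Some equivalences can be written down directly. Affine changes of $\lambda$ and constant conjugations are isomorphisms. So is the *duality*
$$L\mapsto\mu\,(L^{\mathsf t})^{-1},\qquad V\mapsto-V^{\mathsf t},$$
which reverses all the lists at every point, and replaces $C$ by $-C^{\mathsf t}$.

Next let $\lambda_0$ differ from the $\lambda_\alpha$, and let $C'$ be any constant trace-free matrix. Adjoin a matrix $\Lambda$ of indeterminates, with
$$\Lambda_+=\Lambda L(\lambda_0)^{-1},\qquad K\Lambda=C'\Lambda-\Lambda V(\lambda_0). \tag{16}$$
These equations are consistent by (2). Put
$$\lambda'=(\lambda-\lambda_0)^{-1},\qquad L'=\lambda'^{\,p}\Lambda_+L\Lambda^{-1},\qquad V'=C'+\Lambda\big(V-V(\lambda_0)\big)\Lambda^{-1}.$$
Then $L'$ is monic in $\lambda'$, and its projectors are $\Lambda\Pi_i\Lambda^{-1}$. So $V'$ has the form (11), with the transformed spectral data and the constant $C'$. The change of variables from $(\Lambda,L_{-n},\dots,L_n)$ to $(\Lambda,L'_{-n},\dots,L'_n)$ is birational, so $F(\Lambda)$ covers both systems.

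For $\lambda_0=\infty$, read $L(\lambda_0)=I$, $\lambda'=\lambda$ and $L'=\Lambda L\Lambda^{-1}$. This changes $C$ alone. Thus systems whose spectral data differ by a Möbius transformation are equivalent, whatever their matrices $C$.

Conversely, suppose that two nontrivial Lax flows have a common cover $\tilde F$. Use primes for the second system. The spaces $\hat{\mathcal X}$ and $\mathcal X$, and the operators $\hat S$ and $\hat K$, depend only on the cover. By (i), the two degree functions on $\hat{\mathcal X}$ differ by a bounded amount. So section VI applies to multiplication by $\lambda'$, and gives
$$\pi_\beta(\lambda'\xi)=a\,\pi_\beta\xi.$$
Choosing $\xi\neq0$ with $\xi,\lambda'\xi\in\mathcal X$, we see from (D) that $a\in\mathbf k(\lambda)$. It is not constant, because $\lambda'-c$ is surjective on $\hat{\mathcal X}$ for every $c\in\mathbf k$.

A polynomial relation $\sum P_k(\lambda')\theta'(\xi_k)=0$, with $\xi_k\in\mathcal X$, implies $\sum P_k(\lambda')\xi_k=0$. Applying $\pi_\beta$ and using (iii) gives $\sum P_k(a)\theta(\xi_k)=0$. So there is a map $\phi:\mathfrak g'\to\mathfrak g$ which sends $\theta'(\xi)$ to $\theta(\xi)$, and converts multiplication by $\lambda'$ into multiplication by $a(\lambda)$.

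Interchanging the two systems gives a map $\phi'$ and a function $a'$. The composite $\phi\phi'$ fixes $\theta(\mathcal X)$, which contains a non-zero pair $X,\lambda X$. Hence $a'(a(\lambda))=\lambda$, and $a$ is a Möbius transformation. Identify $\lambda'$ with $a(\lambda)$. Then $\phi$ and $\phi'$ are mutually inverse linear maps, and so $q'=q$.

The map $\phi$ commutes with $\hat S$. The argument for (9), applied to its graph, gives $\phi[\theta'(\xi),X]=[\theta(\xi),\phi X]$. By (iii), $\phi$ is therefore an isomorphism of Lie algebras. Over a field of characteristic zero, every automorphism of $\mathfrak{sl}_q$ has the form $X\mapsto\Gamma X\Gamma^{-1}$ or $X\mapsto-\Gamma X^{\mathsf t}\Gamma^{-1}$.$^{17}$ Duality replaces $\theta$ by $-\theta^{\mathsf t}$, so we may assume that $\phi^{-1}$ is of the first kind. Since $\phi$ intertwines the operators (8) and (12),
$$L'\Gamma=\rho\,\Gamma_+L,\qquad V'=\Gamma V\Gamma^{-1}+(K\Gamma)\Gamma^{-1}+\chi I, \tag{17}$$
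for some scalars $\rho,\chi\in\tilde F(\lambda)$.

Expand (17) at any point of the projective $\lambda$-line over $\mathbf k$. At a point other than the $\lambda_\alpha$, the splitting (5) is understood to have a single block, with $L$ divided by $\lambda^p$ at infinity. The same convention applies to $L'$.

By (C), the $(i,j)$ block of $\tilde\Gamma=T'^{-1}\Gamma T$ vanishes unless $e'_i=e_j+\operatorname{ord}\rho$. Now $\tilde\Gamma$ is invertible and $e_1=e_1'=0$. So the two sets of exponents and multiplicities coincide, and $\tilde\Gamma$ is block-diagonal. In particular, $a$ maps the points $\lambda_\alpha$ onto the points $\lambda'_\alpha$.

Now take the traces of the diagonal blocks in the second equation of (17). Each $K\log\det\tilde\Gamma_{ii}$ is regular. So the polar parts of $\tilde V'$ and $\tilde V$ differ by one scalar common to all the blocks, and $f'_i-f_i$ is regular.

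Thus $a$ carries the first set of spectral data to the second. This condition is a finite system of polynomial equations and inequations over $\mathbb C$ for the coefficients of $a$. It has a solution in $\mathbf k$, so by the Nullstellensatz it has one in $\mathbb C$.

Finally, suppose that the systems are isomorphic, so that $\tilde F=F$ and $\mathbf k=\mathbb C$. Expand (17) at $\lambda_0=a^{-1}(\infty)$, which is not one of the $\lambda_\alpha$. There the normalized $L'$ equals $I$. Rescale $\Gamma$ so that it has a finite non-zero value $\Gamma^{(0)}$. Then $\Gamma^{(0)}$ is proportional to $\Gamma^{(0)}_+L(\lambda_0)$. By (B), we may rescale again so that $\Gamma^{(0)}$ is constant.

If $\lambda_0$ were finite, (A) would make $\Gamma^{(0)}h$ proportional to $\Gamma^{(0)}$ for every matrix $h$, which is impossible. So $a$ is affine, and we may take $\lambda'=\lambda$.

Write $\Gamma=\Gamma^{(0)}+\Gamma^{(1)}\lambda^{-1}+\cdots$. For a constant vector $v\in\ker\Gamma^{(0)}$, the next order of (17) gives $\Delta(\Gamma^{(1)}v)=-\Gamma^{(0)}\ell v$. By (B), both sides vanish. So the kernel is invariant under every $\ell$, and by (A) it is zero. The second equation of (17), evaluated at infinity, now shows that $C'$ is conjugate to $C$. This completes the proof of the following.

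**Theorem 3.** *Consider two nontrivial Lax flows, with any matrix sizes, degrees and Smith forms. They are equivalent if and only if, after replacing one by its dual if necessary, a Möbius transformation carries the spectral data of one to those of the other. They are isomorphic if and only if this can be done with an affine transformation and with the matrices $C$ and $C'$ conjugate.*

In particular, equivalence is transitive on this class of systems, and the matrix size $q$ is an invariant of the equation itself.

## IX. Some Examples.

*Example (i).* Let $q=2$. Each point has one gap $g$, equal to its multiplicity as a zero of $\det L$, and so $m=2p$. Modulo $z^g$ the matrix $L$ is a column times a row, whence $\Pi_1\equiv L_-L/\operatorname{tr}(L_-L)$. The nearest-neighbour Lax pairs are therefore exactly those with
$$V=C+\sum_\alpha\operatorname{pol}_\alpha\frac{f_\alpha\,L_-L}{\operatorname{tr}(L_-L)},$$
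where the pole order of $f_\alpha$ is at most the multiplicity of $\lambda_\alpha$. For simple zeros this is the formula of reference 5.

*Example (ii).* Let $p=1$, so that $L=\lambda-M$, with $M$ in any non-scalar conjugacy class. Then $m$ is the degree of the minimal polynomial of $M$. Suppose that $M$ is diagonalizable. Let the columns of $x^{(\alpha)}$ and the rows of $y^{(\alpha)}$ be bases of the right and left eigenspaces for $\lambda_\alpha$. The complete list of nearest-neighbour Lax flows is
$$\frac{d}{dt}M=[C,M]+\sum_\alpha c_\alpha\,\Delta\Big[x^{(\alpha)}\big(y_-^{(\alpha)}x^{(\alpha)}\big)^{-1}y_-^{(\alpha)}\Big]. \tag{18}$$
Here $L(\lambda_\alpha)$ may have any rank from $1$ to $q-1$. Theorem 2 gives all the symmetries of (18) as soon as one $c_\alpha$ is non-zero.

*Example (iii).* Let $q=2$ and $p=1$, and consider nontrivial nearest-neighbour flows.

If $\det L$ has two zeros, then $f_\alpha=c_\alpha/z$. This family contains the lattice Heisenberg model. A Möbius transformation fixing both zeros sends $(c_1,c_2)$ to $(\kappa c_1,c_2/\kappa)$, and the zeros may also be interchanged. So $c_1c_2$ is a complete invariant.

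If $\det L$ has a double zero, then $f=c_1z^{-1}+c_2z^{-2}$. Möbius transformations fixing the zero act affinely on $z^{-1}$, so $f$ can be reduced to $z^{-1}$ or $z^{-2}$.

Up to equivalence and complex rescaling of time, there are thus exactly four systems: two with distinct zeros ($c_1c_2\neq0$ and $c_1c_2=0$), and two with a double zero.

*Example (iv).* The Toda lattice, with fields $e^\varphi$ and $\psi=d\varphi/dt$, has the Lax pair$^{3,5}$
$$L=\begin{pmatrix}1+\psi\lambda&e^\varphi\lambda\\-e^{-\varphi}\lambda&0\end{pmatrix},\qquad V=\begin{pmatrix}0&-e^\varphi\\e^{-\varphi_-}&\lambda^{-1}\end{pmatrix}.$$
Its leading coefficient $Q$ is not the identity. Adjoin $\Lambda$ with $\Lambda_+Q=\Lambda$ and $K\Lambda=-\Lambda V(\infty)$. Then $\Lambda_+L\Lambda^{-1}=\lambda+M$ with $M$ nilpotent, and the flow becomes (11) with $f=-1/\lambda$ and $C=0$. Moreover,
$$\operatorname{tr}(M_+M)=-e^{-\Delta\varphi},\qquad \operatorname{tr}(M_+MM_-)=-\psi\,e^{\varphi_--\varphi_+}.$$

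So $M_0,\dots,M_n$ generate a field of transcendence degree at least $2n-1$. Any relation among them other than nilpotency would, with its shifts, bound this degree by $n+O(1)$. Hence the $M_n$ are independent. The enlarged field is generated by them together with $e^\varphi$ and $\Lambda$, so it covers both systems.

The same $\Lambda$ can be adjoined to any cover of the Toda lattice. By Theorem 3, therefore, the Toda lattice belongs to the class $f=z^{-1}$ of Example (iii) and to no other. In particular, it has no common cover with the lattice Heisenberg model.

## X. Concluding Remarks.

For unreduced polynomial $L$-operators, the three integers $q$, $p$ and $r$ of reference 5 are refined by the spectral data, which form a complete invariant modulo Möbius transformations and duality. Admitting substitutions such as $\varphi\mapsto\Delta^k\varphi$ does not make the classification collapse, provided that only finitely many nonlocal variables are introduced.

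Several cases lie outside these results. We have not treated reductions in which $L$ is confined to a proper subvariety of $\mathcal M$, such as the lattice sine-Gordon model,$^4$ nor elliptic dependence on $\lambda$. Local functions have been assumed rational, and transformations which change the lattice spacing have been excluded. For reductions, a first step would be to find replacements for statements (ii)–(iv) of section IV, on which the later arguments rest.

## References.

$^1$ M. Toda, *Theory of Nonlinear Lattices* (Springer, Berlin, 1988).

$^2$ M. J. Ablowitz and J. F. Ladik, J. Math. Phys. **17**, 1011 (1976).

$^3$ L. D. Faddeev and L. A. Takhtajan, *Hamiltonian Methods in the Theory of Solitons* (Springer, Berlin, 1987).

$^4$ A. G. Izergin and V. E. Korepin, Lett. Math. Phys. **5**, 199 (1981).

$^5$ R. S. Ward, Lax pairs for integrable lattice systems. Preprint DTP98/59 (1998).

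$^6$ I. Habibullin and M. Yangubaeva, Formal diagonalization of the discrete Lax operators and construction of conserved densities and symmetries for dynamical systems. arXiv:1305.7042.

$^7$ I. Habibullin and M. Poptsova, Asymptotic diagonalization of the discrete Lax pair around singularities and conservation laws for dynamical systems. arXiv:1408.4580.

$^8$ A. V. Mikhailov, Formal diagonalisation of Lax-Darboux schemes. arXiv:1512.07664.

$^9$ S. Carpentier, Arithmetic supports of Lax difference hierarchies. arXiv:2606.24273.

$^{10}$ S. Igonin, The gauge action on semi-discrete Lax representations, its invariants, and Lax-Miura type constructions. arXiv:2604.20830.

$^{11}$ S. Igonin and G. Manno, On Lie algebras responsible for zero-curvature representations and Bäcklund transformations of (1+1)-dimensional scalar evolution PDEs. arXiv:1804.04652.

$^{12}$ I. Gohberg, P. Lancaster and L. Rodman, *Matrix Polynomials* (Academic Press, New York, 1982), chapter 1.

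$^{13}$ C. Elliott and V. Pestun, Multiplicative Hitchin systems and supersymmetric gauge theory. arXiv:1812.05516, and the work of A. Shapiro cited there.

$^{14}$ I. S. Krasil'shchik and A. M. Vinogradov, Acta Appl. Math. **15**, 161 (1989).

$^{15}$ F. Khanizadeh, A. V. Mikhailov and J. P. Wang, Darboux transformations and recursion operators for differential-difference equations. arXiv:1305.0588.

$^{16}$ R. Yamilov, J. Phys. A **39**, R541 (2006).

$^{17}$ N. Jacobson, *Lie Algebras* (Interscience, New York, 1962), chapters IX and X.
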